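\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Orlov's Theorem without Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\maketitle

\begin{abstract}
Over an uncountable field, we show that a fully faithful linear functor between derived categories of smooth proper varieties is a Fourier--Mukai transform as soon as it commutes with the shift. This is false over $\mathbf{Q}$ and over $\overline{\mathbf{Q}}$. We determine exactly the infinite perfect fields over which it is true.
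\end{abstract}

\section{Introduction}

By a theorem of Orlov \cite{Orl97}, every exact, linear, fully faithful functor between derived categories of smooth projective varieties has a Fourier--Mukai kernel. Olander \cite{Ola} weakened ``projective'' to ``proper''. There are versions for singular projective schemes \cite{Bal,LO}, for stacks \cite{Kaw,Pen24} and over base rings \cite{Pen25}. Full faithfulness can be relaxed \cite{CS,COS}, though not omitted \cite{RVN,CO}. All of these results concern exact functors. On the other hand, the reconstruction theorem of Bondal and Orlov \cite{BO} uses the shift but not the triangles. We ask whether the triangles can be forgotten in Orlov's Theorem as well.

The answer depends on the ground field. Call a field \emph{small} if it is a separable algebraic extension of a finitely generated field. Uncountable fields are not small.

\begin{thm}\label{main}
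Let $X,Y$ be smooth proper varieties over a field $k$, with $\dim X\geq1$. Let $F:D^b_{coh}(X)\to D^b_{coh}(Y)$ be a fully faithful $k$-linear functor such that $F(K[1])\cong F(K)[1]$ for each object $K$. Assume that either
\begin{enumerate}
\item[(a)] $k$ is not small, or
\item[(b)] for one non-split exact sequence $0\to B\to E\to A\to0$ of coherent sheaves, $F(B)\to F(E)\to F(A)$ can be completed to a distinguished triangle.
\end{enumerate}
Then $F$ is isomorphic to a Fourier--Mukai transform with kernel in $D^b_{coh}(X\times Y)$.
\end{thm}

\begin{thm}\label{counter}
Let $k$ be a small field which is infinite and perfect. There are a smooth projective variety $Y$ over $k$ and a fully faithful $k$-linear functor $D^b_{coh}(\mathbf{P}^1)\to D^b_{coh}(Y)$ which commutes with the shift and is not isomorphic to any exact functor.
\end{thm}

So in characteristic zero, commutation with the shift can replace exactness if and only if $k$ has infinite transcendence degree over $\mathbf{Q}$. We do not know whether (b) is needed over finite fields or over small imperfect fields.

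The hypothesis on the shift is needed over every field. If $C$ is a smooth proper curve, the rule $A[n]\mapsto A\boxtimes\cO(-2n)[2n]$ on shifted sheaves defines a functor $D^b_{coh}(C)\to D^b_{coh}(C\times\mathbf{P}^1)$ which satisfies (b) and is fully faithful by the K\"unneth formula.

The difficulty in Theorem \ref{main} is that $F$ is not known to have an adjoint, and its image is not known to be closed under cones. In Section 2 we adapt the induction of \cite[Proposition 2.16]{Orl97} and \cite[Section 4]{Ola} to functors which need not be exact. In Section 3 we measure the effect of $F$ on extensions by a scalar $\lambda$, in the spirit of Heller's description of triangulations \cite{Hel}, and we show that $F$ is isomorphic to an exact functor if $\lambda\neq0$. In Section 4 we exclude $\lambda=0$ by deforming the field of definition of an object. Smoothness is used only at the last step, where we quote Olander's theorem.

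Sections 5 and 6 prove Theorem \ref{counter}. We first construct, in a single smooth proper category, infinitely many orthogonal objects whose endomorphism algebra is $k[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=-1$. Each of them encodes an algebraic number through a computation, an idea modelled on Higman's embedding theorem \cite{Hig}. We then use these objects to record the canonical filtrations of sheaves on $\mathbf{P}^1$. The passage to a variety rests on ideas of Efimov \cite{Efi} and a theorem of Orlov \cite{Orl16}.

\section{Autoequivalences Preserving Cohomology Sheaves}

In Sections 2--4, $X$ is a proper variety of positive dimension over $k$, possibly singular, and $D=D^b_{coh}(X)=D^b(\Coh X)$. Varieties are integral, so $\kappa=H^0(X,\cO_X)$ is a field. The first lemma is a variant of Lemmas A--C of \cite{Ola}.

\begin{lemma}\label{covers}
Let $K\in D$ and let $P,S$ be coherent sheaves.
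\begin{enumerate}
\item[(a)] Some morphism from a coherent sheaf to $K$ is surjective on $\cH^0$. A morphism $P\to K$ which is zero on $\cH^0$ is killed by a surjection $P'\to P$.
\item[(b)] There is a surjection $P'\to P$ of coherent sheaves with $\Hom(S,P')=0$.
\item[(c)] Every natural endomorphism of the identity of $\Coh X$ is multiplication by an element of $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part of (a), use the cycles of degree zero. For the second, after a surjection the morphism is a map of complexes. It lands in the boundaries, so after another surjection it is null-homotopic.

Cover $X$ by finitely many non-empty affine opens and let $I_j$ be the ideals of their complements. For $n\gg0$, the sheaf $P$ is a quotient of a finite sum of copies of the $I_j^n$. The finite dimensional spaces $\Hom(S,I_j^n)$ decrease, and their intersection is zero by Krull's theorem. This gives (b). A natural endomorphism is determined by its values on ideal sheaves, hence by its value on $\cO_X$. This gives (c).
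\end{proof}

\begin{prop}\label{rigid}
Let $G$ be a $k$-linear autoequivalence of $D$, not assumed exact, such that $\cH^i(GK)\cong\cH^i(K)$ for all $K$ and $i$. Then $G$ is isomorphic to the identity.
\end{prop}

\begin{proof}
\underline{Step 1:} If $G,G'$ are two such functors, every natural transformation $\alpha:G\to G'$ on $(\Coh X)[-a]$ extends uniquely to $D^{\geq a}$.

Suppose $\alpha$ is defined on $D^{[a,b-1]}$, with $b>a$. A \emph{cover} of $K\in D^{[a,b]}$ will mean a distinguished triangle
\[
N\to K\xrightarrow{g}L\xrightarrow{h}N[1]
\]
with $N\in(\Coh X)[-b]$, with $\cH^b(N)\to\cH^b(K)$ surjective, and with $\Hom(K,N)=0$. Covers exist by Lemma \ref{covers}, and $L,N[1]$ lie in $D^{[a,b-1]}$. If $S\in D^{\leq b}$ and $\Hom(S,N)=0$, then $\Hom(GS,G'N)=0$, since both groups are isomorphic to $\Hom(\cH^bS,\cH^bN)$. As $G'$ is an equivalence, the sequence
\begin{equation}\label{left}
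0\to\Hom(GS,G'K)\to\Hom(GS,G'L)\to\Hom(GS,G'(N[1]))
\end{equation}
is then exact. We have $G'(h)\alpha_LG(g)=\alpha_{N[1]}G(hg)=0$. So there is a unique $\alpha_K$ with $G'(g)\alpha_K=\alpha_LG(g)$.

Let $u:K\to K'$ be a morphism of $D^{[a,b]}$. Take covers such that $\Hom(K,N')=0$ and $N\to K'$ lifts to $N'$. Then $g'u=lg$ for some $l:L\to L'$, and
\[
G'(g')\bigl(\alpha_{K'}G(u)-G'(u)\alpha_K\bigr)=\alpha_{L'}G(lg)-G'(l)\alpha_LG(g)=0.
\]
By (\ref{left}), $\alpha$ is compatible with $u$. Lemma \ref{covers} lets us arrange the lifting by replacing $N$ with an object surjecting onto it. The case $u=1$ therefore shows that $\alpha_K$ does not depend on the cover, and the general case gives naturality. Taking $N=0$ shows that $\alpha$ is unchanged on $D^{[a,b-1]}$.

\underline{Step 2:} Gluing.

By Gabriel's theorem, a $k$-linear autoequivalence of $\Coh X$ has the form $f^*(-)\otimes\mathcal{L}$ \cite[Tag 0FZR]{SP}. If it fixes isomorphism classes, then $\mathcal{L}$ is trivial and $f$ fixes every point, so $f$ is the identity \cite[Tag 0G05]{SP}. Thus $G\cong1$ on each $(\Coh X)[-a]$. Applying Step 1 to this isomorphism and its inverse gives $G\cong1$ on $D^{\geq a}$. By Step 1 and Lemma \ref{covers}(c), such an isomorphism is unique up to $\kappa^\times$. Rescale those with $a\leq0$ so that they agree on $\cO_X$. They then glue.
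\end{proof}

\section{Producing a Scalar}

In this section and the next, $Y$ is any variety over $k$, and $F:D\to D^b_{coh}(Y)$ is a fully faithful $k$-linear functor with $F(K[1])\cong F(K)[1]$ for all $K$. Proposition \ref{rigid} applies to $K\mapsto F^{-1}(F(K)[1])[-1]$, so these isomorphisms can be chosen naturally. We fix such a choice and omit it from the notation.

Recall from \cite[Chapter II]{Gab} that quasi-coherent sheaves on $X$ are the same as left exact contravariant functors on $\Coh X$. Their inclusion into all additive functors has an exact left adjoint, called sheafification. A functor has sheafification zero if and only if each of its elements is killed by a surjection. For $M\in D^b_{coh}(Y)$, let $H(M)$ be the sheafification of $A\mapsto\Hom(FA,M)$, and put $H^i(M)=H(M[i])$. Then $H$ is cohomological, and Lemma \ref{covers}(a) gives natural isomorphisms
\[
H^i(FK)\cong\cH^i(K).
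\]

For a morphism $e:A\to B[1]$ of $D$, choose a distinguished triangle
\[
FB\xrightarrow{j}M_e\xrightarrow{q}FA\xrightarrow{F(e)}FB[1].
\]
If $A,B$ are sheaves, we get an exact sequence $0\to B\to H(M_e)\to A\to0$. Denote its class by $\mu(e)\in\Ext^1(A,B)$. Since commutative squares extend to morphisms of triangles, $\mu$ commutes with pullback in $A$ and with pushout in $B$.

\begin{lemma}
There is $\lambda\in\kappa$ such that $\mu(e)=\lambda e$ for all $e$.
\end{lemma}

\begin{proof}
Choose $0\to R\to P\to A\to0$ with $\Hom(A,P)=0$, and let $e_P$ be its class. The class $\mu(e_P)$ dies in $\Ext^1(A,P)$, so $\mu(e_P)=e_P\lambda_A$ for a unique $\lambda_A\in\End(A)$. Suppose $u:A\to A'$ lifts to $P\to P'$, where also $\Hom(A,P')=0$. Then $e_{P'}u$ is a pushout of $e_P$, so
\[
e_{P'}\lambda_{A'}u=\mu(e_{P'}u)=e_{P'}u\lambda_A,
\]
and hence $\lambda_{A'}u=u\lambda_A$. By Lemma \ref{covers}(b), it follows that $\lambda_A$ is independent of $P$ and natural in $A$. It is therefore a scalar. Finally, every extension class is a pushout of some $e_P$.
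\end{proof}

\begin{lemma}\label{cone}
Assume $\lambda\neq0$. Let $B\xrightarrow{i}E\xrightarrow{p}A\xrightarrow{e}B[1]$ be distinguished, with $B$ a sheaf and $A\in D^{\geq0}$. Then there is an isomorphism $\varphi:FE\to M_e$ with $q\varphi=F(p)$ and $\varphi F(i)=jF(\lambda)$.
\end{lemma}

\begin{proof}
Choose $\varphi$ with $q\varphi=F(p)$. Then $\varphi F(i)=jF(b)$ for some $b\in\End(B)$. We first arrange that $b=\lambda$. If $A$ is a sheaf, applying $H$ shows that $\lambda e$ is the pushout of $e$ along $b$. So $b-\lambda=\psi i$ for some $\psi:E\to B$, and we subtract $jF(\psi)$ from $\varphi$.

In general, represent $E$ by a complex in degrees $\geq0$, and let $v:E\to E_0$ be the projection to its term of degree zero. The map $vi$ is injective. Let $A_0$ be its cokernel and $e_0\in\Ext^1(A_0,B)$ the resulting class. Then $e$ factors through $e_0$ compatibly with $v$, and we obtain $c:M_e\to M_{e_0}$ with $cj=j_0$, lying over $FA\to FA_0$. Let $\varphi_0$ be the morphism constructed for $e_0$. The difference $c\varphi-\varphi_0F(v)$ dies in $FA_0$, so it has the form $j_0F(\psi)$. After subtracting $jF(\psi)$ from $\varphi$ we have $c\varphi=\varphi_0F(v)$, and therefore $j_0F(b)=j_0F(\lambda)$. Since $\Hom(B,A_0[-1])=0$, this forces $b=\lambda$.

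For $K\in D$, the map $\Hom(K,E)\to\Hom(FK,M_e)$ induced by $\varphi$ now lies in a morphism of five-term exact sequences whose other components are $\lambda,\lambda,1,1$. So it is bijective. The cone of $\varphi$ is thus right orthogonal to $F(D)$. It also lies in the triangulated category generated by $F(D)$, so it is zero.
\end{proof}

\begin{prop}\label{nonzero}
If $\lambda\neq0$, then $F$ is isomorphic to an exact $k$-linear functor.
\end{prop}

\begin{proof}
The abelian category $F(\Coh X)$ has no negative Ext groups in $D^b_{coh}(Y)$. By Lemma \ref{cone}, it is closed under extensions and its short exact sequences extend to distinguished triangles. It is therefore the heart of a bounded t-structure on the triangulated subcategory $\mathcal{T}$ which it generates \cite[1.2.4, 1.3.13]{BBD}. The cohomology objects of $M\in\mathcal{T}$ are the $F(H^iM)$.

Applying Lemma \ref{cone} to truncation triangles shows, by induction on amplitude, that $F(D)\subset\mathcal{T}$. Conversely, let $M\in\mathcal{T}$, shifted so that its lowest cohomology object $FB$ is in degree zero. By induction $\tau_{\geq1}M\cong FA$ for some $A$, and $A\in D^{\geq1}$. So $M$ has the form $M_e$, and it lies in the essential image of $F$ by Lemma \ref{cone}.

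The realization functor is a $k$-linear, exact and t-exact functor $\Phi:D\to\mathcal{T}$ extending $F|_{\Coh X}$. It is an equivalence provided every morphism $FA\to FB[n]$, with $A,B$ sheaves and $n>0$, is killed by a surjection onto $A$ \cite[3.1.10, 3.1.16]{BBD}. This holds by Lemma \ref{covers}(a). Now Proposition \ref{rigid} applies to $\Phi^{-1}F$, so $F\cong\Phi$.
\end{proof}

\section{Functors with Vanishing Scalar}

Let $\mathcal{E}\subset D^b_{coh}(Y)$ consist of the iterated extensions of objects of $F(\Coh X)$. For $M\in\mathcal{E}$ we have $H^i(M)=0$ when $i\neq0$.

\begin{lemma}\label{split}
Assume $\lambda=0$. If $M$ is an iterated extension of $FA_1,\dots,FA_r$, with the $A_i$ sheaves, then $H(M)\cong\bigoplus A_i$.
\end{lemma}

\begin{proof}
\underline{Step 1:} Let $M\in\mathcal{E}$, $K\in D^{\leq0}$ and $e:FK\to M[1]$. There is a morphism $p:K'\to K$ of $D^{\leq0}$, bijective on $\cH^0$, such that $eF(p)$ factors through $FB[1]$ for a sheaf $B$.

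We use induction on the length of $M$. Take a triangle $M_1\to M\to FC\to M_1[1]$ with $M_1$ shorter and $C$ a sheaf. As $H^1(M_1)=0$, there is a surjection $C'\to C$, with kernel $R$ say, such that $FC'\to FC$ lifts to $\psi:FC'\to M$. The morphism $e$ induces $K\to C[1]$. Let $p_1:K_1\to K$ be the fiber of $K\to C[1]\to R[2]$. Then $K_1\in D^{\leq0}$, the map $\cH^0(p_1)$ is bijective, and $K_1\to C[1]$ lifts to $g_1:K_1\to C'[1]$. The difference $eF(p_1)-\psi[1]F(g_1)$ factors through $M_1[1]$, and the inductive hypothesis applies to it.

\underline{Step 2:} If $M\to M'\to FA\xrightarrow{e}M[1]$ is distinguished, with $M\in\mathcal{E}$ and $A$ a sheaf, then $H(M')\to A$ has a section. This implies the lemma.

Apply Step 1 with $K=A$, and let $g:K'\to B[1]$ be the resulting morphism. There is a morphism $M_g\to M'$ over $F(p)$, so it suffices to split $H(M_g)\to\cH^0(K')=A$. The kernel of this surjection is $\overline{B}=\operatorname{coker}(\cH^{-1}K'\to B)$. The composite $K'\to\overline{B}[1]$ vanishes on $\tau_{\leq-1}K'$, so it equals $g'p$ for some $g':A\to\overline{B}[1]$. We get a morphism $M_g\to M_{g'}$, which identifies $H(M_g)$ with the extension of class $\mu(g')=0$.
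\end{proof}

\begin{prop}\label{zero}
If $\lambda=0$, then $k$ is small.
\end{prop}

\begin{proof}
Suppose $k$ is not small. Choose a non-empty affine open $U\subset X$ and a dominant morphism $f:U\to\mathbf{A}^1$. Let $\iota:I\to\cO_X$ be the ideal of denominators of $f$, so that $f$ defines a second map $I\to\cO_X$.

Finitely many objects and morphisms of $D^b_{coh}(Y)$, and finitely many relations among them, descend to a finitely generated subfield of $k$. Let $k_0$ be such a field for $Y$, $F(\iota)$ and $F(f)$. Infinitely many $c\in k$ are not separable algebraic over $k_0$, so we can choose one in the image of $f$. Let $\pi:\cO_X\to A$ be the cokernel of $f-c\iota$. Then $A|_U\neq0$. Choose a finitely generated field $k_1\subset k$ containing $k_0(c)$ to which $FA$, $F(\pi)$ and the relation $F(\pi)F(f)=cF(\pi)F(\iota)$ descend. Write $FA=P\otimes_{k_1}k$, with $P$ a bounded complex of coherent sheaves.

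The ring $S=k\otimes_{k_0}k_1$ is Noetherian. Let $\mathfrak{m}$ be the kernel of the multiplication $S\to k$, and let $z=1\otimes c-c\otimes1\in\mathfrak{m}$. The corresponding local ring of $k\otimes_{k_0}k_0(c)$ is either $k[z]_{(z)}$ or $k[z]/(z^d)$ with $d>1$, and $S_{\mathfrak{m}}$ is faithfully flat over it. So $z\neq0$ in $S_{\mathfrak{m}}$. By Krull's theorem, $z\in\mathfrak{m}^{n-1}\setminus\mathfrak{m}^n$ for some $n$. Put $R=S/\mathfrak{m}^n$ and
\[
M=P\otimes_{k_1}R,
\]
viewed as a complex on $Y$ through $k\to R$. A composition series of $R$ exhibits $M$ as an iterated extension of copies of $FA$. Multiplication by $z$ on $R$ factors as $R\to k\hookrightarrow R$. So on $M$ it factors as $M\to FA\to M$, where the second map has its cone in $\mathcal{E}$ and is therefore injective on $H$.

Extend the model of $F(\pi)$ from $k_1$ to $R$. Its source becomes $F(\cO_X)\otimes_kR$, because $F(\cO_X)$ is defined over $k_0$. Adjunction gives a lift $\tilde\pi:F(\cO_X)\to M$ of $F(\pi)$ with $\tilde\pi F(f)=(1\otimes c)\tilde\pi F(\iota)$. In other words,
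\[
\tilde\pi\circ F(f-c\iota)=z\circ\tilde\pi\circ F(\iota).
\]
Apply $H$ and restrict to $U$. The right side becomes $\cO_U\twoheadrightarrow A|_U\hookrightarrow H(M)|_U$, which is non-zero. So $f-c$ does not annihilate $H(M)|_U$. But by Lemma \ref{split}, $H(M)$ is a sum of copies of $A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), $\lambda\neq0$ by Proposition \ref{zero}. In case (b), the third map of the triangle is $F(e)$ for some $e$, and $\mu(e)$ is the class of the given sequence. So again $\lambda\neq0$. By Proposition \ref{nonzero}, $F$ is isomorphic to an exact, $k$-linear, fully faithful functor. Such a functor is a Fourier--Mukai transform by the main theorem of \cite{Ola}.
\end{proof}

\section{Producing Orthogonal Objects}

From now on we work with dg categories over $k$ up to quasi-equivalence. Fibers and fiber products are homotopy fibers and homotopy fiber products. We write $R_{\cA}(V,V')$ for the complex of morphisms in $\cA$. A functor is \emph{fully faithful on} $V$ if it induces a quasi-isomorphism on $R_{\cA}(V,V)$.

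A dg category $B$ is \emph{finite cell} if it has finitely many objects and is freely generated by finitely many arrows, the differential of each involving only earlier ones. Up to quasi-equivalence, this class contains polynomial algebras and is closed under tensor products. The category $\cA$ of $B$-modules with finite dimensional total cohomology will be called \emph{cellular}. We write $\cA\otimes\cA'$ for the cellular category attached to $B\otimes B'$. We make two conventions.
\begin{itemize}
\item A functor $\cA\to\cA'$ between cellular categories is always induced by a functor from $B'$ to the pretriangulated hull $\mathrm{Tw}(B)$, and likewise for natural transformations.
\item A bimodule on $\cA$ always has the form $N(V,V')=\RHom_{B^e}(M,\Hom_k(V,V'))$, where $M$ is a finite extension of shifts of representable $B$-bimodules. Maps of bimodules come from maps of such $M$.
\end{itemize}
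The diagonal $R_{\cA}$ is a bimodule in this sense. So are pullbacks and cones of bimodules, and so is the dual $N^\vee(V,V')=N(V',V)^*$. The following constructions add finitely many cells to $B$, so they produce cellular categories.

\smallskip
\emph{Adjoining an element.} The tensor algebra $T_B(M)$ gives the category $\cA[N]$ of pairs $(V,v)$, where $v\in N(V,V)$ is a cocycle of degree zero. Its morphism complexes are the fibers of
\[
R_{\cA}(V,V')\to N(V,V'),\qquad f\mapsto v'f-fv.
\]

\emph{Zero loci.} A \emph{section} $s$ of $N$ is a map $M\to B$. It defines a functor $\cA\to\cA[N]$, $V\mapsto(V,s(V))$. For example, a natural transformation $G\to G'$ is a section of $R(G-,G'-)$. The algebra $T_B(M[1])$, with differential twisted by $s$, gives the category of objects $V$ with a null-homotopy of $s(V)$. Between two such objects, the functor $s$ induces a map $(1,ds):R_{\cA}\to R_{\cA}\oplus N[-1]$, and the new morphism complex is $\fib(ds)$.

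\emph{Solving an equation.} Given $\varphi:N\to N'$ and a section $s$ of $N'$, we can form the zero locus of $\varphi(v)-s$ in $\cA[N]$. Its morphism complexes $R$ lie in triangles
\begin{equation}\label{solve}
\fib(\varphi)[-1]\to R\to R_{\cA}.
\end{equation}

\emph{Fiber products.} On $\cA\times\cA'$, adjoin a morphism $GV\to G'V'$, and then take the zero locus of the identity of its cone.

\smallskip
The first half of the next proof is due to Efimov \cite{Efi}.

\begin{lemma}\label{embed}
Every cellular category embeds fully faithfully in $\Perf(Y)$ for a smooth projective variety $Y$.
\end{lemma}

\begin{proof}
We show by induction on the number of arrows that $\mathrm{Tw}(B)$ is a dg quotient of a proper pretriangulated category $T$ with a full exceptional collection. With no arrows there is nothing to do. Adding an arrow means adjoining a null-homotopy of a closed morphism. Up to isomorphism in the quotient, this is a morphism $P\to Q$ of $T$. Let $Z$ be its fiber, so that a null-homotopy is the same as a section of $Z\to P$. Freely adjoin to $T$ an object $P'$ and a closed morphism $P'\to Z$, and take the pretriangulated hull. The result is proper, and $P'$ extends the exceptional collection. Its quotient by the old kernel and by the cone of $P'\to P$ has the required universal property.

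Consequently $\cA$ is a full subcategory of the finite dimensional $T$-modules, which form a proper category with a full exceptional collection. Every such category embeds in some $\Perf(Y)$, with $Y$ a tower of projective bundles, by \cite[Theorem 5.8]{Orl16}.
\end{proof}

Now let $k$ be small, infinite and perfect. Then either $k$ is algebraic over some $\mathbf{Q}(\xi_1,\dots,\xi_r)$, or it is an infinite algebraic extension of $\mathbf{F}_p$. Fix a sequence $a_0,a_1,\dots$ in $\bar k$. In the rest of this section, all categories, functors and bimodules are defined over $k$. An object indexed by $\gamma\in\bar k$ is defined over $k(\gamma)$, and conjugate indices get conjugate objects. Morphisms between such objects are computed over $\bar k$. Let $\cP$ be the cellular category attached to $k[t]$.

\begin{lemma}\label{machine}
There are pairwise non-conjugate elements $\beta_n\in k$ and $\alpha_n\in\bar k$, for $n\geq0$, with $k(\alpha_n)=k(a_n)$ and the following property. Let $\Gamma$ be the set of all their conjugates. There are a cellular category $\cA_1$, a functor $L:\cA_1\to\Perf(k)$ with natural endomorphisms $w,h,b,a$, and pairwise orthogonal objects $V_\gamma$ for $\gamma\in\Gamma$, such that:
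\begin{enumerate}
\item[(a)] $L(V_\gamma)$ is a line in degree zero, on which $w,h,b,a$ act by scalars $\gamma,0,b(\gamma),a(\gamma)$;
\item[(b)] $b(\beta_{n+1})=b(\alpha_n)=\beta_n$ and $a(\alpha_n)=a_n$;
\item[(c)] the functor $(L,h):\cA_1\to\cP$ is fully faithful on each $V_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mathbf{A}^6$ the coordinates $(w,h,b,a,y,\nu)$, and define $i:\mathbf{A}^1\to\mathbf{A}^6$ by $i(w)=(w,0,0,0,1,1)$. An \emph{instruction} is an endomorphism of $\mathbf{A}^6$ which multiplies $\nu$ by $w$ and does one of the following: it replaces $y$ by $1$, by $wy$ or by some $\xi_jy$, or it adds $\pm y$ to one of $h,b,a$. There are finitely many instructions. By following $i$ with a suitable word in them, we can make $h,b,a$ equal to any three polynomials in $\mathbf{Z}[\xi][w]$, respectively $\mathbf{F}_p[w]$.

Say that $\gamma$ \emph{encodes} $(b',a')$ if, for some word, the successive images $p_0=i(\gamma),p_1,\dots,p_m$ are distinct, the polynomial $h$ has a simple root at $\gamma$, and $b,a$ take the values $b',a'$ there. Let $a'\in\bar k$ and $b'\in k$, with $b'$ an integer in characteristic zero. We claim that infinitely many generators $\gamma$ of $k(a')$ over $k$ encode $(b',a')$.

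In characteristic zero take $\gamma=a'+N$, with $N$ so large that $\gamma$ is neither zero nor a root of unity. Use its minimal polynomial over $\mathbf{Q}(\xi)$ with denominators cleared, the constant $b'$, and $w-N$. In characteristic $p$, let $\gamma$ generate the multiplicative group of a large subfield $\mathbf{F}_{p^d}\subset k(a')$ containing $a',b'$. We need three polynomials of degree at most $d$. They are computed by a word of length $O(d)$, which is less than the order of $\gamma$ for large $d$. In both cases $\nu$ separates the $p_j$, and the claim follows. We can therefore choose $\beta_0,\alpha_0,\beta_1,\alpha_1,\dots$ in turn, encoding the values in (b). We use $a'=0$ for the $\beta_n$ and $b'=0$ for $\beta_0$.

An object of $\cA_1$ consists of complexes of finite length $U$ on $\mathbf{A}^1$ and $Q,Q_g$ on $\mathbf{A}^6$, where $g$ runs over the instructions, together with a morphism
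\[
i_*U\oplus\bigoplus_g g_*Q_g\to Q\oplus\bigoplus_gQ_g.
\]
Let $L$ be the complex of vector spaces underlying $Q$. To define $V_\gamma$, take $U=\cO_\gamma$ and $Q=\cO_{p_m}$, and let $Q_g$ be the sum of those $\cO_{p_j}$ to which the word applies $g$. Both sides are then $\bigoplus_{j=0}^m\cO_{p_j}$, and we use the identity.

Objects with different indices are orthogonal, since no instruction changes $w$. The endomorphism complex of $V_\gamma$ is the fiber of
\begin{gather*}
\RHom(\cO_\gamma,\cO_\gamma)\oplus\bigoplus_{j=0}^m\RHom(\cO_{p_j},\cO_{p_j})\to\bigoplus_{j=0}^m\RHom(\cO_{p_j},\cO_{p_j}),\\
(f,f_0,\dots,f_m)\mapsto(f_0-i_*f,\ f_1-g_{1*}f_0,\ \dots,\ f_m-g_{m*}f_{m-1}),
\end{gather*}
where $g_1,\dots,g_m$ is the word. So it is $\RHom(\cO_\gamma,\cO_\gamma)$, and $(L,h)$ acts on it by pushforward along the polynomial $h$. This polynomial is \'etale at $\gamma$, which gives (c).
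\end{proof}

Let $\cS$ be the cellular category attached to $k[u]$, where $\deg u=2$. The object $k\in\cS$ has endomorphism algebra
\[
J=k[\epsilon]/(\epsilon^2),\qquad\deg\epsilon=-1.
\]
The bimodule $R_{\cS}$ is the fiber of $[u,-]:\Hom_k\to\Hom_k[2]$, so $R_{\cS}\cong R_{\cS}^\vee[1]$.

\begin{lemma}\label{W}
There are a cellular category $\cA$, a functor $\omega:\cA\to\cS$ with natural endomorphisms $w,b,a$, and pairwise orthogonal objects $W_\gamma$ for $\gamma\in\Gamma$, such that $\omega(W_\gamma)=k$, the functor $\omega$ is fully faithful on $W_\gamma$, and $w,b,a$ act by $\gamma,b(\gamma),a(\gamma)$.
\end{lemma}

\begin{proof}
Let $\cA_2=\cA_1\times_{\cP}\Perf(k)$, where the first functor is $(L,h)$ and the second equips a complex with the zero endomorphism. Each $V_\gamma$ lifts to an object $E_\gamma$ of $\cA_2$, whose endomorphism complex is $k$ by Lemma \ref{machine}(c). On $\cA_2$, write $R_2$ for the diagonal bimodule, $R_1$ for the pullback of $R_{\cA_1}$, and $O=\Hom_k(L-,L-)$.

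The pullback of $R_{\cP}$ to $\cA_2$ is $O\oplus O[-1]$, because $\cA_2\to\cP$ factors through $\Perf(k)$. So we have a map of bimodules and its dual,
\[
\rho=(\rho_0,\rho_1):R_1\to O\oplus O[-1],\qquad\rho^\vee:O\oplus O[1]\to R_1^\vee,
\]
where $\rho_0$ is induced by $L$. Both are quasi-isomorphisms on $(E_\gamma,E_\gamma)$. Let $\varphi$ be the composite
\[
R_2\oplus R_1[2]\xrightarrow{L\oplus\rho_1[2]}O\oplus O[1]\xrightarrow{\rho^\vee}R_1^\vee.
\]
Define $\cA$ by adjoining to $\cA_2$ a solution $(t,u)$ of the equation $\varphi(t,u)=\rho^\vee(w,0)$. Let $W_\gamma$ be $E_\gamma$ with the solution $t=\gamma$, $u=0$. Put $\omega=(L,L(u))$. Since $u$ is a morphism in $\cA_1$, the natural endomorphisms $w,b,a$ of $L$ give natural endomorphisms of $\omega$.

On $(E_\gamma,E_{\gamma'})$ with $\gamma\neq\gamma'$, the bimodules $R_1$ and $R_1^\vee$ vanish, and $[t,-]=\gamma'-\gamma$ is invertible on $R_2$. So $W_\gamma$ and $W_{\gamma'}$ are orthogonal. On $(E_\gamma,E_\gamma)$, the fiber of $\varphi$ is $k[2]$, spanned by the identity in $R_1[2]$. By (\ref{solve}), the endomorphism complex of $W_\gamma$ is $k\oplus k[1]$. The functor $\omega$ acts on the second summand through $\rho_0$, so it maps this complex quasi-isomorphically to $J$.
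\end{proof}

Next we link $W_\gamma$ to $W_{b(\gamma)}$.

\begin{prop}\label{Z}
There are a cellular category $\cA^+$, functors $s_0,s_1:\cA^+\to\cA$ with $\omega s_0\cong\omega s_1$, a natural endomorphism $t$ of $s_1$, and pairwise orthogonal objects $Z_\gamma$ for $\gamma\in\Gamma\setminus\{\beta_0\}$, such that
\[
s_0(Z_\gamma)=W_\gamma,\qquad s_1(Z_\gamma)=W_{b(\gamma)},
\]
both functors are fully faithful on $Z_\gamma$, and $t$ acts on $s_1(Z_\gamma)$ by $a(\gamma)$.
\end{prop}

\begin{proof}
Start with $\cA\times_{\cS}\cA$, its projections $s_0,s_1$, and the objects $Z_\gamma=(W_\gamma,W_{b(\gamma)})$. Both projections are fully faithful on $Z_\gamma$. For $\gamma\neq\gamma'$, the morphism complex from $Z_\gamma$ to $Z_{\gamma'}$ is zero if $b(\gamma)=b(\gamma')$, and it is $J[-1]$ otherwise. We must remove these copies of $J[-1]$.

Write $R=s_1^*R_{\cA}$, let $O$ be the pullback of $R_{\cS}$, and let $N$ be the cone of $R\to O$. On $(Z_\gamma,Z_{\gamma'})$, the bimodule $N$ is zero if $b(\gamma)=b(\gamma')$, and it is $J$ otherwise. The endomorphism $b$ from the first factor and the endomorphism $w$ from the second give a section $s=w-b$ of $O$, hence of $N$. It vanishes on every $Z_\gamma$.

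Suppose $\delta=b(\gamma')-b(\gamma)\neq0$. The two functors $(\omega,b),(\omega,w):\cA\to\cS[R_{\cS}]$ preserve the orthogonality of the first and of the second components, respectively. So the morphism complex from $Z_\gamma$ to $Z_{\gamma'}$ can be computed in $\cS[R_{\cS}]\times_{\cS}\cS[R_{\cS}]$, where it is the fiber of $(\delta,\delta):J\to J\oplus J$. The map $ds$ is induced by the difference $J\oplus J\to J$, so it is a quasi-isomorphism. Passing to the zero locus of $s$ in $N$ thus makes the $Z_\gamma$ orthogonal and leaves their endomorphisms unchanged.

Finally, consider the composite
\[
\varphi:R\to O\cong O^\vee[1]\to R^\vee[1].
\]
On each pair $(Z_\gamma,Z_{\gamma'})$, either both arrows are quasi-isomorphisms or both ends vanish. Obtain $\cA^+$ by adjoining $t\in R$ such that $\varphi(t)$ equals the image of the section $a$ of $O$ coming from the first factor. On $Z_\gamma$ we take $t=a(\gamma)$. By (\ref{solve}), the morphism complexes between these objects do not change.
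\end{proof}

\section{Producing a Counterexample}

The field $k$ is countable, so there is a sequence $x_0,x_1,\dots$ in which each closed point of $\mathbf{P}^1$ occurs infinitely often. Put each $x_n$ in one of the two standard charts, and let $a_n\in\bar k$ be the coordinate of a geometric point above it. We apply Section 5 to this sequence and abbreviate $W_n=W_{\beta_n}$ and $Z_n=Z_{\beta_n}$.

The category $\cD=\Perf(\mathbf{P}^1)$ is cellular, being attached to the Kronecker quiver. We build from it the following categories.
\begin{itemize}
\item $\mathcal{K}$ consists of the diagrams $K'\to K''\to K$ in $\cD$. It maps to $\cD$ by taking $K$, and to $\cD^3$ by taking the graded pieces $K'$, $K''/K'$, $K/K''$.
\item $\mathcal{N}$ consists of the sequences $K_0\to K_1\to\cdots$ in $\cD$ which are eventually zero, and $\mathcal{N}'$ is defined in the same way with the arrows reversed. Both map to $\cD$ by taking $K_0$.
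\item $\mathcal{N}^t=\mathcal{N}\times_{\bigoplus_n\cD}\bigoplus_n\Perf(k(x_n))$. Here the first functor has components $\fib(K_n\to K_{n+1})$, and the second is pushforward from the points $x_n$.
\end{itemize}
Put $\mathcal{Q}=\mathcal{K}\times_{\cD^3}(\mathcal{N}^t\times\mathcal{N}'\times\mathcal{N})$.

A coherent sheaf on $\mathbf{P}^1$ has a functorial three-step filtration. The graded pieces are a torsion sheaf, a sum of line bundles of degree $\geq0$, and a sum of line bundles of degree $<0$. We extend each piece to a sequence. For the first, let $K_{n+1}$ be the quotient of $K_n$ by its socle at $x_n$. For the second, let $K_n$ be the sum of the summands of degree $\geq n$. For the third, let $K_n$ be the quotient by the summands of degree $\geq-n$. This defines a $k$-linear functor $\Coh\mathbf{P}^1\to\mathcal{Q}$ over $\cD$.

\begin{lemma}\label{Q}
For coherent sheaves $A,B$, the complex $R_{\mathcal{Q}}(A,B)$ is $\Hom(A,B)$ placed in degree zero.
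\end{lemma}

\begin{proof}
We may assume $A,B$ indecomposable. Suppose one of them is a line bundle, and give torsion sheaves the slope $+\infty$. Computing morphisms of diagrams, we find that $R_{\mathcal{Q}}(A,B)$ is $\RHom(A,B)$ if the slope of $A$ is at most that of $B$, and zero otherwise. In the first case $\Ext^1(A,B)=0$, and in the second $\Hom(A,B)=0$.

For two torsion sheaves the complex is computed in $\mathcal{N}^t$. As $k$ is perfect, we may extend scalars to $\bar k$. Sheaves with disjoint supports are orthogonal, so assume $A,B$ are supported at one point, with coordinate $t$. Let $H_i$, for $i=0,1$, be the space of linear maps $A\to B$ carrying $\ker t^j$ into $\ker t^{j-i}$ for all $j\geq1$. The morphism complex in $\mathcal{N}$ is $[t,-]:H_0\to H_0$. In $\bigoplus\cD$ it is the zero map $H_0/H_1\to H_0/H_1$, and in $\bigoplus\Perf(k(x_n))$ it is the first term of the latter. So in $\mathcal{N}^t$ it is
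\[
[t,-]:H_0\to H_1,
\]
whose kernel is $\Hom(A,B)$. To prove surjectivity, we may take $A$ cyclic of length $m$, with generator $e$. Given $\psi\in H_1$, set $f(e)=0$ and $f(t^{j+1}e)=tf(t^je)-\psi(t^je)$. By induction $f(t^je)\in\ker t^{m-j}$. Hence $f$ is a well defined element of $H_0$, and $[t,f]=\psi$.
\end{proof}

Regard $J$ as a dg category with one object. A \emph{model} of a dg category $\mathcal{C}$ is a fully faithful functor from the ordinary tensor product $\mathcal{C}\otimes J$ to a cellular category. For instance, $K\mapsto K\boxtimes k$ makes $\cD\otimes\cS$ a model of $\cD$.

\begin{prop}\label{model}
The category $\mathcal{Q}$ has a model $\mathcal{B}$, with a functor $\mathcal{B}\to\cD\otimes\cS$ extending $\mathcal{Q}\otimes J\to\cD\otimes J$.
\end{prop}

\begin{proof}
Tensoring with $J$ commutes with fiber products of complexes, so a fiber product of compatible models is a model. It therefore suffices to model the diagram defining $\mathcal{Q}$. For $\mathcal{K}$ we use $\mathcal{K}\otimes\cS$.

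Identify the endomorphism algebras of $W_n$ and $Z_n$ with $J$ by means of $\omega$ and $\omega s_0$. Both $s_0$ and $s_1$ respect these identifications. The functor $(K_n)\mapsto\bigoplus K_n\boxtimes W_n$ makes $\cD\otimes\cA$ a model of $\bigoplus\cD$.

For $\mathcal{N}$ we use the cellular category of triples
\[
U\in\cD\otimes\cA,\qquad Q\in\cD\otimes\cA^+,\qquad v:U\oplus s_0Q\to s_1Q.
\]
A sequence gives $U=K_0\boxtimes W_0$ and $Q=\bigoplus_{n\geq1}K_n\boxtimes Z_n$, with
\[
v:\bigoplus_{n\geq0}K_n\boxtimes W_n\to\bigoplus_{n\geq0}K_{n+1}\boxtimes W_n
\]
induced by its maps. By orthogonality, the morphism complex between two such triples is
\[
\fib\Bigl(\bigoplus_n\RHom(K_n,K'_n)\to\bigoplus_n\RHom(K_n,K'_{n+1})\Bigr)\otimes J,
\]
so we have a model. The functors $\omega(U)$ and $\fib(v)$ extend the functors from $\mathcal{N}$ to $\cD$ and to $\bigoplus\cD$. For $\mathcal{N}'$ we reverse the direction of $v$.

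It remains to treat $\bigoplus\Perf(k(x_n))$. The object $Z_{\alpha_n}$ is defined over $k(x_n)$, and restriction of scalars gives a functor $k(x_n)\otimes J\to\cA^+$. Over $\bar k$ its image splits into the objects $Z_\gamma$, with $\gamma$ conjugate to $\alpha_n$. By Proposition \ref{Z}, these functors are therefore fully faithful, with orthogonal images.

On the full subcategory with the single object $Z_{\alpha_n}$, the natural endomorphism $t$ is a Hochschild class of degree zero of $k(x_n)\otimes J$ over $k(x_n)$. Normalized Hochschild cochains of $J$ with $p$ arguments lie in degrees $2p-1$ and $2p$. So this class is a scalar, namely $a_n$. Thus the composite of our functor with $(s_1,t):\cA^+\to\cP\otimes\cA$ is $\cO_{x_n}\boxtimes W_n$, with its natural action of $k(x_n)\otimes J$. We take $\cA^+\times\cA^+$ as our model, with one factor for each chart. We map it to $\cD\otimes\cA$ by applying $(s_1,t)$ and pushing forward from the two charts.
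\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Consider the cellular category
\[
\mathcal{T}=\mathcal{B}\times_{\cD\otimes\cS}\cD,
\]
and embed it in $\Perf(Y)$ by Lemma \ref{embed}. The unit $k\to J$ gives a functor $\Coh\mathbf{P}^1\to\mathcal{Q}\otimes J\to\mathcal{B}$. Together with the inclusion in $\cD$, it defines $\Phi:\Coh\mathbf{P}^1\to\mathcal{T}$. By Lemma \ref{Q} and Proposition \ref{model},
\begin{equation}\label{final}
R_{\mathcal{T}}(\Phi A,\Phi B)=\bigl(\Hom(A,B)\otimes J\bigr)\times_{\RHom(A,B)\otimes J}\RHom(A,B).
\end{equation}
We have $J=k\oplus k[1]$ as a complex, and the fiber of $\Hom(A,B)\to\RHom(A,B)$ is $\Ext^1(A,B)[-2]$. So the cohomology of (\ref{final}) is $\Hom(A,B)$ in degree zero and $\Ext^1(A,B)$ in degree one, naturally in $A$ and $B$, and it vanishes in all other degrees.

Every object of $D^b_{coh}(\mathbf{P}^1)$ is a sum of shifted sheaves. Put $F(\bigoplus A_n[n])=\bigoplus\Phi(A_n)[n]$, and define $F$ on morphisms by the identifications just obtained. This respects composition, because the identifications are natural and a product of two classes of degree one vanishes on both sides. Thus $F$ is $k$-linear, fully faithful, and commutes with the shift.

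Let $\pi:\mathcal{T}\to\cD$ be the projection. The functor $\pi F$ is the identity on sheaves. It is zero on $\Ext^1(A,B)$ by (\ref{final}), since $\Hom(A,B)\otimes J$ has no cohomology in degree one and $\RHom(A,B)\to\RHom(A,B)\otimes J$ is injective on cohomology. If $F$ were isomorphic to an exact functor, then $\pi F$ would be too, and every short exact sequence of coherent sheaves on $\mathbf{P}^1$ would split. The Euler sequence does not.
\end{proof}

\end{document}
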